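\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zz}{\langle z\rangle}

\begin{document}

\title[Isolated orderings in arbitrary cardinality]{Conradian souls of isolated left orderings in groups of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Navas, extended to uncountable groups by Clay, the Conradian soul of an isolated left ordering is non-trivial and has only finitely many left orderings. We prove a converse: every left-ordered group with such a soul embeds, with its ordering and without change of soul, in a simple group whose ordering is isolated. The simple group can have any cardinality large enough to allow the embedding. In particular, isolated orderings exist in every infinite cardinality. We also determine exactly which combinations of soul, cardinality, number of convex subgroups and number of isolating inequalities occur, and we show that an isolated ordering always has a countable solvable stabilizer.
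\end{abstract}

\maketitle

\section{Isolated orderings and the Conradian soul}

A left ordering of a group $G$ is a total ordering invariant under left multiplication. It is determined by its positive cone $P=\{g : g>1\}$, and the positive cones are the subsemigroups $P$ with $G=P\sqcup\{1\}\sqcup P^{-1}$. They form a compact space $LO(G)$, in which the sets $U_g=\{P : g\in P\}$ are a subbasis \cite{Sik}. We say that a finite set $S\subset G$ \emph{isolates} $P$ if $P$ is the only positive cone containing $S$. If there is such a set with $|S|\le m$, we say that $P$ is \emph{isolated by $m$ inequalities}. An \emph{ordered subgroup} is a subgroup with the restricted ordering.

The subgroups that are convex in a given left ordering form a chain. The ordering is Conradian if for all $g,h>1$ some $n\ge1$ satisfies $g<hg^n$. The largest convex subgroup on which the ordering is Conradian is the \emph{Conradian soul} $C_<(G)$, and the largest on which it is also right invariant is written $B_<(G)$. The following theorem is due to Navas \cite{Nav} for countable groups and to Clay \cite[Theorem 1.2]{Clay} in general; see also \cite{CNR}.

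\begin{theorem}[Navas, Clay]\label{thm:NC}
If $<$ is an isolated left ordering of a group $G\neq1$, then $B_<(G)$ is abelian of rank one, and $C_<(G)$ is non-trivial and has finitely many left orderings.
\end{theorem}

It is natural to ask whether the soul is subject to any further restriction, and whether the uncountable case occurs at all. Isolated orderings have been constructed on braid groups \cite{DD}, on various amalgams \cite{Ito1,Ito2} and on central extensions of groups acting on the circle \cite{MR,Mat,Su}. These examples are all countable, and we know of no uncountable one in the literature. Many are obtained from a finitely generated positive cone, which forces the group to be countable and the ordering to be discrete. Our first result says that Theorem \ref{thm:NC} has a converse in every cardinality.

\begin{theorem}\label{thm:converse}
Let $L$ be a left-ordered group and $\kappa\ge|L|$ an infinite cardinal. The following are equivalent.
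\begin{enumerate}
\item $C_<(L)$ is non-trivial and has finitely many left orderings.
\item $L$ is an ordered subgroup of a simple group $G$ of cardinality $\kappa$ whose ordering is isolated and satisfies $C_<(G)=C_<(L)$ and $B_<(G)=B_<(L)$.
\end{enumerate}
\end{theorem}

Every convex subgroup of a group with an isolated ordering inherits an isolated ordering \cite{Clay}. We deduce Theorem \ref{thm:converse} from the following converse to that fact, which is our main result.

\begin{theorem}\label{thm:main}
Let $C\ne1$ and $L$ be left-ordered groups, let $\kappa\ge\max\{|C|,|L|\}$ be a cardinal, and suppose that the ordering of $C$ is isolated by $m$ inequalities.
\begin{enumerate}
\item There is a simple left-ordered group $G$ of cardinality $\kappa$ that contains $C$ and $L$ as ordered subgroups, has $C$ as its largest proper convex subgroup, and whose ordering is isolated by $m+1$ inequalities.
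\item If $C$ is given as a convex subgroup of $L$, then the same holds with $C\subset L\subset G$ and with $m+2$ inequalities.
\end{enumerate}
If $m$ is least possible for $C$, then $m+1$ can never be lowered in (1), and $m+2$ cannot be lowered in (2) when $L=C\times\Z^2$.
\end{theorem}

Taking $C=\Z$, we find that every left-ordered group, however large, embeds in a simple group with an ordering determined by two inequalities.

We also strengthen the conclusion of Theorem \ref{thm:NC}. Write $stab(P)=\{g\in G: gPg^{-1}=P\}$.

\begin{theorem}\label{thm:nec}
Suppose that $P\in LO(G)$ is isolated by $m$ inequalities. Then $G$ has at most $m$ non-trivial convex subgroups, and $stab(P)$ has a normal series of length at most $m$ whose factors embed in $\Q$. If $G$ is uncountable, then $LO(G)$ has exactly $|G|$ isolated points.
\end{theorem}

The count of convex subgroups is known for countable groups \cite[Theorem 2 and its proof]{Mat}, and the argument in general is the same. Together, Theorems \ref{thm:main} and \ref{thm:nec} give a complete list of possibilities.

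\begin{theorem}\label{thm:list}
Let $T$ be a left-ordered group, $\kappa$ an infinite cardinal, and $m,n$ positive integers. The following are equivalent.
\begin{enumerate}
\item Some group of cardinality $\kappa$ with infinitely many left orderings has an ordering with Conradian soul $T$, with exactly $n$ non-trivial convex subgroups, and isolated by $m$ inequalities.
\item $|LO(T)|=2^r$, where $1\le r<n\le m$.
\end{enumerate}
When these hold, the group in (1) can be chosen simple.
\end{theorem}

The closest earlier constructions are those of Ito \cite{Ito1,Ito2}, who obtains isolated orderings on amalgams of countable groups from isolated orderings of the factors. We also use amalgams, but transfinitely many, and the ordering is shown to be isolated only at the end. The local picture that we maintain is modelled on the Dubrovina--Dubrovin ordering of $B_3$, seen from the cusp of the modular group. The connection between isolation and rigidity of actions that lies behind the argument was developed by Mann and Rivas \cite{MR}.

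\section{Necessary conditions}

We use Tararin's theorem in the following form \cite[Theorem 5.2.1]{KM}; see also \cite[Section 6]{Mat}.

\begin{theorem}[Tararin]\label{thm:tar}
If $LO(T)$ is finite and non-empty, then $T$ has a normal series $1=T_0\lhd\dots\lhd T_r=T$ with torsion-free abelian factors of rank one, whose terms are the convex subgroups of every left ordering of $T$. There are $2^r$ left orderings. Each is Conradian and is determined by the signs of $r$ elements, one from each $T_i\setminus T_{i-1}$.
\end{theorem}

In particular such a group is countable and solvable. The next lemma is a counted form of the lemmas in \cite[Section 3]{Clay}.

\begin{lemma}\label{lem:convex}
Suppose that $S$ isolates $P\in LO(G)$, and let $C\subsetneq C'$ be convex subgroups. Then $S\cap C'$ isolates $P\cap C'$, and $S$ meets $C'\setminus C$. If $C\lhd C'$, then the induced ordering of $C'/C$ is isolated.
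\end{lemma}
\begin{proof}
We obtain positive cones of $G$ by replacing $P\cap C'$ with any positive cone of $C'$, by reversing all signs in $C'\setminus C$, or, when $C\lhd C'$, by changing the signs in $C'\setminus C$ according to any left ordering of $C'/C$. A cone obtained in one of these ways equals $P$ if it contains $S$. This gives the three statements.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $P$ be isolated, let $\Sigma=stab(P)$, and let $C\subsetneq C'$ be consecutive convex subgroups. Then $\Sigma$ normalizes $C$ and $C'$, and $(\Sigma\cap C')/(\Sigma\cap C)$ embeds in $\Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:convex} the chain of convex subgroups is finite. Conjugation by $\Sigma$ preserves this chain and so fixes each term. Right multiplication by $\Sigma$ preserves the ordering, so for $\sigma,\sigma'\in\Sigma$ and $g,h\in G$ we have
\begin{equation}\label{eq:mult}
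g\le\sigma,\ h\le\sigma'\ \Longrightarrow\ gh\le\sigma\sigma',\quad \sigma^{-1}\le g^{-1},
\end{equation}
and likewise with the inequalities reversed. For a positive $\sigma\in\Sigma\cap(C'\setminus C)$, the convex hull of $\langle\sigma\rangle$ is therefore a subgroup, and it must be $C'$. Hence the bi-ordered group $(\Sigma\cap C')/(\Sigma\cap C)$ is Archimedean. H\"older's theorem gives a non-decreasing homomorphism $\nu:\Sigma\cap C'\to\mathbb R$ with kernel $\Sigma\cap C$.

If the image of $\nu$ is trivial or cyclic, we are done. Otherwise it is dense, and $\nu$ extends to $C'$ by
\[
\bar\nu(g)=\sup\{\nu(\sigma):\sigma\le g\}=\inf\{\nu(\sigma):\sigma\ge g\},
\]
where $\sigma$ ranges over $\Sigma\cap C'$. The map $\bar\nu$ is non-decreasing, and is a homomorphism by \eqref{eq:mult}. Its kernel is convex, so by Lemma \ref{lem:convex} its image is an abelian group with an isolated ordering. By Theorem \ref{thm:NC} the image has rank one.
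\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
The first two assertions follow from Lemmas \ref{lem:convex} and \ref{lem:stab}. In particular $stab(P)$ is countable. If $G$ is uncountable, then $P$ has $|G|$ conjugates, all isolated. There cannot be more isolated points, since $G$ has only $|G|$ finite subsets.
\end{proof}

\section{Actions of amalgams on ordered sets}

For a group $A$ we put $\hat A=A\times\zz$, where $z$ has infinite order. An \emph{$A$-chain} is a non-empty totally ordered set $X$ with an order-preserving action of $\hat A$, such that for all $x,y\in X$ we have $y<z^nx$ for some $n\ge1$. The model is a group of homeomorphisms of $\mathbb R$ commuting with $z:x\mapsto x+1$. We write $\hat A_x$ for the stabilizer of $x$.

A subgroup $E$ of a group $R$ is \emph{relatively convex} if $R/E$ has an $R$-invariant total ordering. Point stabilizers in ordered sets are relatively convex, and so are normal subgroups with left-orderable quotient. The relation is transitive, as one sees by ordering cosets lexicographically.

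Throughout this section we assume the following.
\begin{itemize}
\item[(G1)] $A$ and $B$ are groups with $A\cap B=H$, $X$ is an $A$-chain, and $Y$ is a $B$-chain.
\item[(G2)] $D=X\cap Y$ is a non-empty finite union of $z$-orbits. It is $\hat H$-invariant in both chains, and the two orderings and the two $\hat H$-actions agree on it.
\item[(G3)] $\hat H=E\times\zz$, where $E$ fixes $D$ pointwise and is relatively convex in both $\hat A$ and $\hat B$.
\end{itemize}

Amalgams over relatively convex subgroups are known to be left-orderable \cite{BG,ADS}, and there are related results for circular orderings \cite{BS,CG}. We need a version which also controls what happens next to a given point. For $x\in V\subset W$, say that $V$ \emph{surrounds $x$ in $W$} if there is a point of $V$ strictly between $x$ and any other point of $W$. If $V$ surrounds $x$ in $W$ and $W$ surrounds $x$ in $W'$, then $V$ surrounds $x$ in $W'$.

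\begin{proposition}\label{prop:glue}
Let $G=A*_HB$. There is a $G$-chain $Z$, containing $X$ as an $A$-chain and $Y$ as a $B$-chain, with the following properties.
\begin{enumerate}
\item Any map from $X\cup Y$ to a $\hat G$-set that is $\hat A$-equivariant on $X$ and $\hat B$-equivariant on $Y$ extends to a $\hat G$-equivariant map on $Z$.
\item If $x\in X\setminus\hat AD$, then $\hat G_x=\hat A_x$ and $\hat Gx\cap(X\cup Y)=\hat Ax$.
\item If $x\in X\setminus\hat AD$ has no immediate predecessor or successor in $X$, then $X$ surrounds $x$ in $Z$.
\end{enumerate}
\end{proposition}

We build $Z$ by extending the two actions in turn. The next lemma is a single step. As usual, $\hat R\times_{\hat H}U$ denotes the set of pairs $[r,u]$ modulo $[rh,u]=[r,hu]$ for $h\in\hat H$.

\begin{lemma}\label{lem:step}
Let $R$ be $A$ or $B$. Let $V\supset D$ be an $R$-chain, contained as an $H$-chain in an $H$-chain $W$. Then the ordering of $W$ extends to
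\[
V^+=V\sqcup\bigl(\hat R\times_{\hat H}(W\setminus V)\bigr),
\]
making it an $R$-chain in which every convex subset of $W$ disjoint from $V$ remains convex.
\end{lemma}
\begin{proof}
Fix $d\in D$ and let $I=\{w\in W\setminus V: d<w<zd\}$. This set is $E$-invariant, and $W\setminus V$ is the disjoint union of the sets $z^kI$. Hence $V^+\setminus V=\hat R\times_EI$. To a point $p=[r,w]$ with $w\in I$ we attach the coset $rE$ and the initial segment
\[
\lambda(p)=r\{v\in V:v<w\}
\]
of $V$. Both are well defined.

Place $p$ above the points of $\lambda(p)$ and below the other points of $V$. Compare two points of $V^+\setminus V$ first by inclusion of their initial segments. If these are equal, compare their cosets in a fixed invariant ordering of $\hat R/E$. If these too are equal, write the points as $[r,w]$ and $[r,w']$ and compare $w$ with $w'$. This is an $\hat R$-invariant total ordering. Every new point lies between two points of $V$, so $V^+$ is an $R$-chain.

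The points of $W\setminus V$ are those whose coset has the form $z^kE$, and for such a point $k$ is determined by the initial segment. So the ordering extends that of $W$. Moreover, a maximal convex subset of $W$ disjoint from $V$ consists of all points of $V^+\setminus V$ with one given initial segment and one given coset, and this set is convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Order $X\cup Y$ by putting, between any two consecutive points of $D$, the points of $X$ before those of $Y$. This gives an $H$-chain. Let $X_0=Y$, and let $X_1$ be the $A$-chain obtained from Lemma \ref{lem:step} with $V=X$ and $W=X\cup Y$. For $n\ge1$ obtain $X_{n+1}$ from the lemma with $V=X_{n-1}$ and $W=X_n$, where $R=B$ for odd $n$ and $R=A$ for even $n$. The odd terms form an increasing sequence of $A$-chains, and the even terms an increasing sequence of $B$-chains. The two actions on $Z=\bigcup X_n$ agree on $\hat H$, so $Z$ is a $G$-chain.

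A map $f$ as in (1) extends at each step by $f([r,w])=rf(w)$, which proves (1). For (2), apply (1) to the map into $\hat G/\hat A_x\sqcup\{*\}$ that sends $ax$ to $a\hat A_x$ for $a\in\hat A$, and all other points to $*$.

For (3), let $O=\hat Ax$, which is disjoint from $Y$. We will use the following observation about Lemma \ref{lem:step}, which holds because $V^+=\hat RW$.
\begin{itemize}
\item[($*$)] If $V$ surrounds each point of an $\hat R$-invariant subset of $V$ in $W$, then it does so in $V^+$.
\end{itemize}
By hypothesis $X$ surrounds each point of $O$ in $X$. Each point of $Y\setminus D$ has been placed immediately below a point of $D$, relative to $X$, and $O$ misses $D$. So $X$ surrounds each point of $O$ in $X\cup Y$, and by ($*$) also in $X_1$.

Put $O_0=\emptyset$, $O_1=O$ and $O_{n+1}=\hat RO_n$, where $R$ is the group acting on $X_{n+1}$. We prove by induction on $n\ge1$ that:
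\begin{itemize}
\item[(a)] $X_{n-1}$ surrounds each point of $O_{n-1}$ in $X_n$;
\item[(b)] each $p\in O_n\setminus O_{n-1}$ lies in a convex set $J\subset X_n\setminus X_{n-1}$ that surrounds $p$ in $X_n$.
\end{itemize}
For $n=1$, (a) is vacuous. In (b), let $d<p<d'$ with $d,d'$ consecutive in $D$, and take for $J$ the convex hull in $X_1$ of $X\cap(d,d')$.

Assume (a) and (b) for $n$. By ($*$), $X_{n-1}$ surrounds each point of $O_{n-1}$ in $X_{n+1}$. For $p$ and $J$ as in (b), the set $J$ has points on both sides of $p$ and remains convex in $X_{n+1}$, so it surrounds $p$ in $X_{n+1}$. This proves (a) for $n+1$. A point of $O_{n+1}\setminus O_n$ has the form $rp$ with $p\in O_n\setminus O_{n-1}$ and $r\in\hat R\setminus\hat H$. The set $rJ$ is convex, misses $X_n$, and surrounds $rp$ in $X_{n+1}$. This proves (b) for $n+1$.

Thus $X$ surrounds $x$ in $X_1$, and $X_n$ surrounds $x$ in $X_{n+1}$ for all $n\ge1$. Property (3) follows by transitivity.
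\end{proof}

\section{Groups with a cusp}

Fix a left-ordered group $C\ne1$ with positive cone $P_C$.

\begin{definition}
A cusped group is a group $A\supset C$ together with an $A$-chain $X$ and points $x_-<o<x_+$ of $X$ such that
\begin{itemize}
\item[(C1)] $\hat A_o=C$ and $x_\pm\notin\hat Ao$;
\item[(C2)] $\inf\{cx_+:c\in P_C\}=o=\sup\{c^{-1}x_-:c\in P_C\}$.
\end{itemize}
Points outside $\hat Ao$ are called ordinary. An extension of $(A,X)$ is a cusped group $(A',X')$ with $A\subset A'$, containing $X$ as an $A$-chain, with the same three points, and in which the ordinary points of $X$ remain ordinary.
\end{definition}

A cusped group $A$ is left-ordered by the \emph{cusp ordering}, whose positive cone is
\[
P=P_C\cup\{g\in A: go>o\}.
\]
The subgroup $C$ is convex in this ordering. Extensions preserve the cusp ordering, and an increasing union of extensions is an extension. By (C2), the point $o$ has no immediate neighbours. So if $D$ consists of ordinary points, parts (2) and (3) of Proposition \ref{prop:glue} show that $(A*_HB,Z)$ is an extension of $(A,X)$, in which all points of $Y$ are ordinary. We use this in two ways.

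\medskip
\noindent\textbf{Free gluing.} Here $H=1$, the group $B$ is left-orderable, and $D$ is a finite union of ordinary $z$-orbits. Condition (G3) holds with $E=1$.

We often take $Y=\Q$, with $z$ acting by $q\mapsto q+1$, and $B=\Gamma$, the group of increasing piecewise affine bijections of $\Q$ that commute with $z$ and have finitely many break points per period, all rational. This group is countable, and it is left-orderable because it acts faithfully on an ordered set. Any $D$ as above embeds in $\Q$, preserving the ordering and the action of $z$. If $|p-q|<1$, then some element of $\Gamma$ with a fixed point in $\Q$ takes $p$ to $q$.

\medskip
\noindent\textbf{Gluing at an ordinary point $\xi$.} Let $D=\zz\xi$, and let $H=H_\xi$ be the stabilizer of the set $D$ in $A$. Define a homomorphism $\tau:H\to\Z$ by $h\xi=z^{\tau(h)}\xi$, and put
\[
E=\hat A_\xi=\{hz^{-\tau(h)}:h\in H\}.
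\]
Suppose that $B\supset H$, that $\tau$ extends to a homomorphism $B\to\Q$, and that $E$ is relatively convex in $\hat B$. Set $\tau(z)=1$, let $\hat B$ act on $Y=\Q$ by translation through $\tau$, and identify $z^k\xi$ with $k$. Then (G1)--(G3) hold.

\medskip
Each extension constructed below has the same cardinality as $A$.

\subsection{Forcing signs}

Roots of a common element have the same sign in every left ordering. The next lemma combines this fact with the Eilenberg swindle.

\begin{lemma}\label{lem:point}
Let $\xi$ be an ordinary point of a cusped group $A$. There is an extension $A'$ such that, in each left ordering of $A'$, all $h\in H_\xi$ with $\tau(h)>0$ have the same sign.
\end{lemma}
\begin{proof}
Write $H=H_\xi$. Let $\Lambda=\langle s_1,s_2\mid s_1^2=s_2^2\rangle$ be the Klein bottle group, and put $\zeta=s_1^2$. Let $\Lambda$ act on $\Z$ by $s_1(i)=i+(-1)^i$ and $s_2(i)=i-(-1)^i$. Let $N\subset H^\Z$ be the group of sequences $f$ with $f(i+2)=f(i)$ for all but finitely many $i$, and set $B=N\rtimes\Lambda$, with $\Lambda$ permuting the coordinates. The element $\zeta$ is central in $B$.

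Let $\delta(h)\in N$ have entry $h$ at $0$ and trivial entries elsewhere. We embed $H$ in $B$ by
\[
h\longmapsto\delta(h)\zeta^{\tau(h)},
\]
and extend $\tau$ by $\tau(N)=0$ and $\tau(s_1)=\tau(s_2)=1/2$. With $\eta=\zeta z^{-1}$ we have $E=\{\delta(h)\eta^{\tau(h)}:h\in H\}$. The kernel of $\tau$ on $\Lambda\times\zz$ is free abelian on $s_1s_2^{-1}$ and $\eta$. In the series
\[
E\ \lhd\ \delta(H)\times\langle\eta\rangle\ \lhd\ N\times\langle\eta\rangle\ \lhd\ N\rtimes\langle s_1s_2^{-1},\eta\rangle\ \lhd\ \hat B
\]
the second quotient is a subgroup of $H^{\Z\setminus\{0\}}$, and the other three are infinite cyclic. All are left-orderable, so $E$ is relatively convex in $\hat B$. Let $A'$ be obtained by gluing $B$ at $\xi$.

For $h\in H$, let $f_1,f_2\in N$ be trivial at negative indices, and at the indices $0,1,2,\dots$ let
\[
f_1=(h,h^{-1},h,h^{-1},\dots),\qquad f_2=(1,h,h^{-1},h,\dots).
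\]
Then $f_1f_2=\delta(h)$ and $s_jf_js_j^{-1}=f_j^{-1}$ for $j=1,2$. Hence $(s_1f_1)^2=(f_2s_2)^2=\zeta$, and
\[
\delta(h)\zeta^2=s_1\cdot(s_1f_1)\cdot(f_2s_2)\cdot s_2
\]
is a product of four square roots of $\zeta$. It therefore has the sign of $\zeta$ in every left ordering of $A'$. If $\tau(h)=k\ge1$, we apply this to $h^2$ and find that $h^2=\delta(h^2)\zeta^2\cdot\zeta^{2k-2}$ has the sign of $\zeta$. So does $h$.
\end{proof}

Call $w\in A$ \emph{dominant} if $wx\ge zx$ for some $x\in X$. In that case
\begin{equation}\label{eq:dom}
w^ny>z^{n-1}y\qquad\text{for all }y\in X,\ n\ge1.
\end{equation}
Indeed, if $z^jx\le y<z^{j+1}x$, then $w^ny\ge z^{j+n}x>z^{n-1}y$. In particular, dominant elements are positive in the cusp ordering.

\begin{lemma}\label{lem:sign}
If $w,w'\in A$ are dominant, there is an extension $A'$ such that $w$ and $w'$ have the same sign in each left ordering of $A'$.
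\end{lemma}
\begin{proof}
Let $y=x_+$, and glue $\Gamma$ freely along the $z$-orbits of $y$, $w^3y$ and $(w')^3y$. By \eqref{eq:dom}, the difference of the rational numbers $w^3y$ and $zy$ has integer part $k\ge1$. So there is $u\in\Gamma$ with $u(zy)=w^3y$ and $uq=z^kq$ for some $q\in\Q$. We have $w^3=u\cdot u^{-1}w^3$, and $u^{-1}w^3$ takes $y$ to $zy$. Treating $w'$ in the same way, we obtain
\[
w^3=e_1e_2,\qquad (w')^3=e_3e_4,\qquad e_i\xi_i=z^{k_i}\xi_i,
\]
where the $\xi_i$ are ordinary points and $k_i\ge1$.

Next glue an infinite cyclic group $\langle b\rangle$ freely, taking $Y=D=\zz\{\xi_1,\dots,\xi_4\}$ and letting $b$ act on $Y$ as $z$ does. Then apply Lemma \ref{lem:point} at $\xi_1,\dots,\xi_4$ in succession. In each left ordering of the resulting group, every $e_i$ has the sign of $b$, and hence so do $w$ and $w'$.
\end{proof}

\subsection{Normal closures}

\begin{lemma}\label{lem:normal}
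If $g,h\in A$ and $g\ne1$, there is an extension in which $h$ lies in the normal closure of $g$.
\end{lemma}
\begin{proof}
Glue $\Gamma$ freely along the $z$-orbits of $x_+$ and $hx_+$. Some product $v$ of elements of $\Gamma$, each with a fixed point in $\Q$, takes $x_+$ to $hx_+$. Thus $h=v\cdot v^{-1}h$ is a product of elements that fix ordinary points. We can treat the factors one after another, so we may assume that $h\ne1$ fixes an ordinary point $\xi$.

We may also assume that there is an ordinary point $y$ with $\hat A_y=1$. To obtain one, glue the trivial group freely with $Y=\frac12\Z$, identifying $\Z$ with $\zz\xi$, and take $y=\frac12$. Its stabilizer is trivial by Proposition \ref{prop:glue}(1), applied to the map into $\hat A\sqcup\{*\}$ that sends $X$ to $*$ and $k+\frac12$ to $z^k$. Since $h$ fixes $\xi$, the points $y$ and $\xi$ lie in different orbits.

Now glue an infinite cyclic group $\langle u\rangle$ freely, with $u$ acting trivially on $Y=D=\zz\{\xi,y,gy\}$. Write $A'=A*\langle u\rangle$ and $u'=g^{-1}ug$. The group $F=\langle u,u'\rangle$ fixes $y$, and $F'=\langle\hat A_\xi,u\rangle$ fixes $\xi$. Apply Proposition \ref{prop:glue}(1) to the map into $\hat A'/F\sqcup\hat A'/F'\sqcup\{*\}$ that sends $ay$ to $aF$ and $a\xi$ to $aF'$ for $a\in\hat A$, and all other points to $*$. It shows that $F$ and $F'$ are the full stabilizers of $y$ and $\xi$, and that these points still lie in different orbits. Consequently, in $A'$ the stabilizer of $\zz y$ is the free group $F$ on $u,u'$, with $\tau=0$. The stabilizer of $\zz\xi$ is $H_\xi*\langle u\rangle$, where $H_\xi$ is its stabilizer in $A$, and $\tau(u)=\tau(h)=0$.

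Suppose that $H$ is one of these two groups and that $\phi$ is an automorphism of $H$ with $\tau\phi=\tau$. Then we may glue $B=H\rtimes_\phi\langle s\rangle$ at the corresponding point, with $\tau(s)=0$, because $E\lhd\hat B$ has quotient $\Z^2$. In the extension, each element of $H$ is conjugate to its image under $\phi$.

First do this at $y$, with $\phi(u)=u$ and $\phi(u')=uu'$. Then $u^{-1}u'=u^{-1}g^{-1}ug$ is conjugate to $u'$, so $u$ lies in the normal closure of $g$. By Proposition \ref{prop:glue}(2), the stabilizer of $\xi$ has not changed. Now do it at $\xi$, with $\phi$ the identity on $H_\xi$ and $\phi(u)=uh$. Then $uh$ is conjugate to $u$, so $h$ lies in the normal closure of $u$, and hence of $g$.
\end{proof}

We now iterate, in the manner of Higman, Neumann and Neumann \cite{HNN}.

\begin{proposition}\label{prop:closed}
Every cusped group $A$ has a simple extension $G$ with $|G|=|A|$ such that, in each left ordering of $G$, all dominant elements have the same sign.
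\end{proposition}
\begin{proof}
The group $A$ is infinite, since it contains $C$. Well-order its pairs of elements in type $|A|$, and apply Lemmas \ref{lem:sign} and \ref{lem:normal} to each pair satisfying their hypotheses, taking unions at limit stages. This gives an extension $A_1$ of cardinality $|A|$. Repeat with $A_1$ to get $A_2$, and so on, and let $G=\bigcup A_n$. Any two elements of $G$, together with points witnessing their dominance if they are dominant, appear at some finite round and are treated in the next. The conclusions of the two lemmas pass to larger groups, so $G$ has the required properties.
\end{proof}

\section{Isolated points in simple groups}

Condition (C2) allows us to express every positive element in terms of dominant ones.

\begin{proposition}\label{prop:iso}
Let $G\ne C$ be a cusped group with cusp ordering $P$, and suppose that in each left ordering of $G$ all dominant elements have the same sign. Suppose also that $tzx_-=x_+$ for some $t\in P\cup\{1\}$. Then $C$ is the largest proper convex subgroup of $G$. Moreover, there is $a\in P$ such that $P$ is the only positive cone containing $P_C$ and $\{a,t\}\setminus\{1\}$.
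\end{proposition}
\begin{proof}
Let $g\in P\setminus C$, so that $go>o$. By (C2), choose $c_1\in P_C$ such that $x=c_1x_+$ satisfies $o<x<go$. Then $g^{-1}x<o$, so we can choose $c_2\in P_C$ with $c_2^{-1}x_->g^{-1}x$. The element $w=gc_2^{-1}t^{-1}c_1^{-1}$ satisfies
\[
wx=gc_2^{-1}t^{-1}x_+=z\,gc_2^{-1}x_->zx.
\]
Thus
\begin{equation}\label{eq:factor}
g=w\,c_1\,t\,c_2,\qquad\text{with $w$ dominant and }c_1,c_2\in P_C.
\end{equation}
In particular there is a dominant element; call it $a$. A positive cone $Q$ containing $P_C$ and $\{a,t\}\setminus\{1\}$ contains all dominant elements. By \eqref{eq:factor} it contains $P$, so $Q=P$.

Now let $C'\supsetneq C$ be a convex subgroup, and apply the above to a positive $g\in C'\setminus C$. We have $z^{-1}o<x_-$, since otherwise the point $z^{-1}o$, which is fixed by $C$, would be an upper bound for $Cx_-$, contrary to (C2). Therefore
\[
to<tzx_-=x_+<c_1^{-1}go.
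\]
So $1\le t<c_1^{-1}g$, which gives $t\in C'$ and then $w\in C'$. By \eqref{eq:dom} the powers of $w$ are cofinal in $G$. Hence $C'=G$.
\end{proof}

It remains to find cusped groups with which to begin.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $L$ by its direct product with a free abelian group of rank $\kappa$, ordered so that $L$ is convex. Then $|L|=\kappa$, and in case (2) we have $L\ne C$. We will construct a cusped group $A\neq C$ of cardinality $\kappa$ that contains $L$ as an ordered subgroup and has an element $t$ as in Proposition \ref{prop:iso}, with $t=1$ in case (1). Let $G$ be the extension given by Proposition \ref{prop:closed}. If $S$ isolates $P_C$, then Proposition \ref{prop:iso} shows that $S\cup\{a,t\}\setminus\{1\}$ isolates the cusp ordering of $G$, and that $C$ is the largest proper convex subgroup. This will prove (1) and (2).

Let $C_-$ and $C_+$ be copies of $C$ with the \emph{reversed} ordering, on which $C$ acts by left multiplication. Fix $c\in P_C$. All products of ordered sets below are lexicographic, and $z$ acts by shifting the factor $\Z$.

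\emph{Case (1).} Let $M=\{o\}\sqcup C_+$, where $o$ is least and is fixed by $C$. Let $X=\Z\times M$, identifying $M$ with $\{0\}\times M$. Let $x_+$ be the identity element of $C_+$, and put $x_-=z^{-1}x_+$. Since the ordering of $C$ has no extreme elements, (C1) and (C2) hold for the group $C$ itself, and we may take $t=1$.

The ordinary points $d_0=x_-$ and $d_1=cx_+$ satisfy $d_0<o<d_1<zd_0$. Glue $L$ freely, taking $Y=\Z\times L\times\{0,1\}$ with $L$ acting on the middle factor, and identifying $z^kd_i$ with $(k,1,i)$. This gives a cusped group $A=C*L$. For $l>1$ in $L$ we have $lo>ld_0>d_1>o$, so the cusp ordering extends the ordering of $L$.

\emph{Case (2).} Let $M=C_-\sqcup\{o\}\sqcup C_+$, with the three parts in this order, and let $x_\pm$ be the identity element of $C_\pm$. Order $L\times_CM$ by comparing first the cosets in $L/C$, which is ordered because $C$ is convex, and then the points of $M$. Let $X=\Z\times(L\times_CM)$, in which $M$ is a convex subset. This makes $L$ a cusped group whose cusp ordering is the given one. We have
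\[
x_-<c^{-1}x_-<o<cx_+<x_+<zx_-.
\]
Glue $\Gamma$ freely along the $z$-orbits of $x_-$, $c^{-1}x_-$, $cx_+$ and $x_+$, to obtain $A=L*\Gamma$. The intervals $[c^{-1}x_-,zx_-]$ and $[cx_+,x_+]$ of $\Q$ both have length strictly between $0$ and $1$, so some $t\in\Gamma$ maps the first onto the second. Then $tzx_-=x_+$ and $to>cx_+>o$, as required.

\emph{Sharpness.} Let $m$ be least possible for $C$. Suppose that $C$ is a proper convex subgroup of a group $G$ whose positive cone $P$ is isolated by $S$. By Lemma \ref{lem:convex}, $|S\cap C|\ge m$ and $S\not\subset C$, so $|S|\ge m+1$.

Suppose further that $C\subset C\times\Z^2\subset G$ and $|S|=m+1$. Then $S\setminus C$ is a single element, so no convex subgroup lies strictly between $C$ and $G$. Let $h$ be a non-trivial element of the factor $\Z^2$. The cone $Q=hPh^{-1}$ agrees with $P$ on $C$ and has $C$ as a convex subgroup. Let $Q'$ be obtained from $Q$ by reversing all signs outside $C$. One of $Q$ and $Q'$ contains $S$, and so equals $P$. As $h$ has the same sign in $P$ and $Q$, this one is $Q$. Therefore $\Z^2$ embeds in $stab(P)/(stab(P)\cap C)$, contradicting Lemma \ref{lem:stab}.
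\end{proof}

\section{Conradian souls and dense orderings}

The groups $G$ of Theorem \ref{thm:main} are infinite and simple, hence not solvable. So $LO(G)$ is infinite by Theorem \ref{thm:tar}, and $C_<(G)\ne G$ by Theorem \ref{thm:NC}. Since $C$ is the largest proper convex subgroup, it follows that
\begin{equation}\label{eq:soul}
C_<(G)=C_<(C),\qquad B_<(G)=B_<(C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:NC} shows that (2) implies (1). If (1) holds, then the ordering of $C=C_<(L)$ is isolated, because $LO(C)$ is finite. Apply Theorem \ref{thm:main}(2) and \eqref{eq:soul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Assume (1). By Theorems \ref{thm:NC} and \ref{thm:tar}, $|LO(T)|=2^r$ with $r\ge1$, and $T$ has exactly $r$ non-trivial convex subgroups. The whole group has infinitely many left orderings, so it is not $T$, and $r<n$. Theorem \ref{thm:nec} gives $n\le m$.

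Assume (2). By Theorem \ref{thm:tar}, $T$ is countable and its ordering is Conradian and isolated by $r$ inequalities. Starting from $T$, apply Theorem \ref{thm:main}(1) a total of $n-r$ times, with the cardinal $\kappa$. Each application adds one convex subgroup and one inequality, and preserves the soul by \eqref{eq:soul}. The last group is simple and satisfies (1).
\end{proof}

Recall that a left ordering is discrete if it has a least positive element, and dense otherwise.

\begin{corollary}
Let $K$ be a non-trivial subgroup of $\Q$. Every infinite left-ordered group $L$ is an ordered subgroup of a simple group $G$ with $|G|=|L|$, whose positive cone satisfies $\{P\}=U_a\cap U_b$ for some $a,b\in G$, and for which $B_<(G)=C_<(G)\cong K$. This ordering is discrete if $K$ is cyclic, and dense otherwise.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main}(1) with $C=K$ and $m=1$, and use \eqref{eq:soul}. Since $K$ is convex and non-trivial, $G$ has a least positive element exactly when $K$ does.
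\end{proof}

Clay showed that a dense ordering is never isolated when all rank one abelian subgroups of the group are cyclic \cite[Section 4]{Clay}. The corollary shows that this hypothesis cannot be removed, even for countable simple groups.

In our examples, no proper convex subgroup containing the soul is normal in the next convex subgroup. We have not determined what else can happen above the soul.

\begin{question}
For an isolated ordering, consider the pairs $C\lhd C'$ of consecutive convex subgroups above the soul for which $C'/C$ is abelian. Is there any restriction on their positions in the chain, or on the rank one groups $C'/C$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADS} Y. Antol\'in, W. Dicks and Z. \v{S}uni\'c, \emph{Left relatively convex subgroups}, arXiv:1503.01736.

\bibitem{BS} H. Baik and E. Samperton, \emph{Spaces of invariant circular orders of groups}, arXiv:1508.02661.

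\bibitem{BG} V. V. Bludov and A. M. W. Glass, \emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup}, Proc. London Math. Soc. 99 (2009), 585--608.

\bibitem{Clay} A. Clay, \emph{Isolated points in the space of left orderings of a group}, Groups Geom. Dyn. 4 (2010), 517--532. Numbering as in arXiv:0812.2499.

\bibitem{CG} A. Clay and T. Ghaswala, \emph{Free products of circularly-ordered groups with amalgamated subgroup}, arXiv:1807.08082.

\bibitem{CNR} A. Clay, A. Navas and C. Rivas, \emph{A new characterization of Conrad's property for group orderings, with applications}, arXiv:0901.0880.

\bibitem{DD} T. V. Dubrovina and N. I. Dubrovin, \emph{On braid groups}, Sb. Math. 192 (2001), 693--703.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{Ito1} T. Ito, \emph{Construction of isolated left orderings via partially central cyclic amalgamation}, arXiv:1107.0545.

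\bibitem{Ito2} T. Ito, \emph{Isolated orderings on amalgamated free products}, Groups Geom. Dyn. 11 (2017), 121--138.

\bibitem{KM} V. M. Kopytov and N. Ya. Medvedev, \emph{Right-ordered groups}, Consultants Bureau, New York, 1996.

\bibitem{MR} K. Mann and C. Rivas, \emph{Group orderings, dynamics, and rigidity}, arXiv:1607.00054.

\bibitem{Mat} S. Matsumoto, \emph{Dynamics of isolated left orders}, J. Math. Soc. Japan 72 (2020), 185--211.

\bibitem{Nav} A. Navas, \emph{On the dynamics of (left) orderable groups}, Ann. Inst. Fourier 60 (2010), 1685--1740.

\bibitem{Sik} A. S. Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. 36 (2004), 519--526.

\bibitem{Su} H. L. Su, \emph{Finitely generated positive cones in $F_n\times\Z$}, arXiv:2608.31103.

\end{thebibliography}

\end{document}
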